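\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^2}
\newcommand{\Tp}{\mathbb T^2_0}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\disp}{disp}

\begin{document}

\title{The Wecken classification of compact surfaces for $n$-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{We prove that for every $n\geq 2$, a compact, connected surface has the Wecken property for $n$-valued maps if and only if its Euler characteristic is positive. In particular, the property fails for the torus, the Klein bottle, the annulus and the M\"obius band. On every surface of non-positive Euler characteristic, and for all $k\geq 1$, we construct a split $n$-valued map with Nielsen number zero whose minimal number of fixed points is exactly $2k$. We then compute the minimal number of fixed points of every $2$-valued map of the torus, in terms of its Nielsen number and a geometric intersection number in the once-punctured torus.}
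\end{abstract}

\section{Introduction}

The Nielsen theory of $n$-valued maps goes back to Schirmer~\cite{Sch1,Sch2}. Let $X$ be a compact polyhedron. An \emph{$n$-valued map} $\phi\colon X\multimap X$ is a continuous multifunction all of whose values have exactly $n$ points, and homotopies of such maps are required to be $n$-valued too. The map $\phi$ is \emph{split} if $\phi=\{f_1,\ldots,f_n\}$ for some self-maps $f_i$ of $X$. We write $\Fix(\phi)=\{x\in X\mid x\in\phi(x)\}$, and we let $\MF(\phi)$ denote the least cardinality of $\Fix(\psi)$ among the $n$-valued maps $\psi$ homotopic to $\phi$. Schirmer's Nielsen number $N(\phi)$ is a homotopy invariant that satisfies $N(\phi)\leq \MF(\phi)$. For split maps it is given by the following result.

\begin{thm}[{\cite[Corollary~7.2]{Sch1}}]\label{th:split}
If $\phi=\{f_1,\ldots,f_n\}$ is split, then $N(\phi)=\sum_{i=1}^n N(f_i)$.
\end{thm}

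For non-split maps of closed orientable manifolds, Gon\c calves and Guaschi expressed $N(\phi)$ as a sum of Nielsen coincidence numbers, under a freeness hypothesis~\cite[Theorem~6]{GG1}. Mau\'es removed orientability when $n=2$~\cite{Ma}, and Gon\c calves, Mau\'es and Vendr\'uscolo have recently given a formula for all closed manifolds and all $n$~\cite{GMV2}.

Our subject is whether this lower bound is attained. The space $X$ has the \emph{Wecken property for $n$-valued maps} if $\MF(\phi)=N(\phi)$ for all $n$-valued maps $\phi$ of $X$. This holds for compact triangulable manifolds of dimension at least three~\cite{Sch2} and for the circle~\cite{Br}. When $n=1$, a compact, connected surface $X$ has the Wecken property precisely when $\chi(X)\geq 0$, the counterexamples being due to Jiang~\cite{Ji1,Ji2} (see the introduction of~\cite{BK} for the history). For $n\geq 2$, three surfaces have been settled.

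\begin{thm}[\cite{GG1,BC}]\label{th:positive}
The disc, the sphere and the projective plane have the Wecken property for $n$-valued maps for every $n\geq 1$.
\end{thm}

The case of $2$-valued maps of the sphere is proved in~\cite{BC}, and the other cases with $n\geq 2$ in~\cite[Propositions~4 and~9, Theorem~5]{GG1}. To our knowledge, the problem has remained open for all other surfaces. The closest work is~\cite{GG2}, where the $2$-valued maps of the torus are classified and infinitely many split homotopy classes are shown to contain fixed point free maps. The Klein bottle is studied in~\cite{GMV1,Ma}. We complete the classification, and the answer differs from that for $n=1$.

\begin{thm}\label{th:class}
Let $n\geq 2$, and let $X$ be a compact, connected surface, orientable or not, with or without boundary. Then $X$ has the Wecken property for $n$-valued maps if and only if $\chi(X)>0$.
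\end{thm}

As in~\cite{GG1,GG2}, we regard an $n$-valued map of $X$ as a map from $X$ to the unordered configuration space $D_n(X)$ of $n$-point subsets of $X$. In Section~\ref{sec:prelim}, we show that a homotopy of such a map may be exchanged for a homotopy of $\Id_X$. This allows us to view fixed points as the intersections of a singular surface with a fixed link in a $3$-manifold. In Section~\ref{sec:fail}, we use a linking argument modulo $2$ to prove the following quantitative form of the new implication in Theorem~\ref{th:class}.

\begin{thm}\label{th:gap}
Let $X$ be a compact, connected surface with $\chi(X)\leq 0$, let $n\geq 2$, and let $k\geq 1$. There is a split $n$-valued map $\phi=\{f_1,\ldots,f_n\}$ of $X$ such that each $f_i$ is homotopic to a fixed point free map, and
\[
N(\phi)=0,\qquad \MF(\phi)=2k.
\]
\end{thm}

It is asked in the introduction of~\cite{GG2} whether a split map of a surface can be deformed to be fixed point free whenever each of its coordinate maps can, and a negative answer is anticipated there. Theorem~\ref{th:gap} gives that answer for every surface with $\chi\leq 0$. It also answers a question of Staecker (Remark~\ref{rem:St}).

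In Section~\ref{sec:torus}, we compute $\MF(\phi)$ for all $2$-valued maps of $\T=\R^2/\Z^2$, split or not. By Lemma~\ref{lem:normal}, every such map is homotopic to one of the form
\begin{equation}\label{eq:normal}
\phi_{v,\beta}(x)=x-sv+\beta(t),\qquad x=se+te',\quad s,t\in\R/\Z,
\end{equation}
where $(e,e')$ is a basis of $\Z^2$, $v\in\Z^2$, and $\beta\colon\R/\Z\to D_2(\T)$ is a smooth loop. Write $v=mv_0$, with $m\geq 0$ and $v_0$ primitive. Let $c$ be a simple closed curve in $\Tp=\T\setminus\{0\}$ whose class in $H_1(\T)$ is $v_0$; it is unique up to isotopy. Write $\beta(t)=\{p_1(t),p_2(t)\}$, where $p_1,p_2\colon\R\to\T$ are continuous, and let $w$ be the loop in $\Tp$ traced by $p_2-p_1$ on $[0,2]$. Finally, let $i(w,c)$ be the least number of times that a loop freely homotopic to $w$ in $\Tp$ meets $c$.

\begin{thm}\label{th:torus}
If $\phi$ is a $2$-valued map of $\T$ that is homotopic to $\phi_{v,\beta}$, then
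\[
\MF(\phi)=\max\Bigl\{N(\phi),\ \frac m2\, i(w,c)\Bigr\}.
\]
\end{thm}

As a consequence, Corollary~\ref{cor:free} characterises the homotopy classes of $2$-valued maps of $\T$ that contain a fixed point free map, a problem left open in~\cite{GG2}.

\section{Preliminaries}\label{sec:prelim}

From now on, $X$ is a compact, connected, smooth surface. We identify $n$-valued maps of $X$ and their homotopies with maps and homotopies into $D_n(X)$, as permitted by~\cite[Theorem~7]{GG1}. The next lemma adapts an idea of Brooks from coincidence theory~\cite{Broo}, using the construction that underlies the Fadell--Neuwirth fibration~\cite{FN}.

\begin{lem}\label{lem:transfer}
Let $\phi_\sigma\colon X\to D_n(\Int X)$, $\sigma\in[0,1]$, be a homotopy. There is a homotopy $g_\sigma\colon X\to X$ relative to $\partial X$ such that $g_0=\Id_X$ and
\[
\Fix(\phi_1)=\{x\in X\mid g_1(x)\in\phi_0(x)\}.
\]
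\end{lem}

\begin{proof}
Put $D=D_n(\Int X)$, and let $\mathcal H$ be the topological group of homeomorphisms of $X$ that fix $\partial X$ pointwise. Given $Q_0\in D$, for $Q$ in a neighbourhood $U$ of $Q_0$ we may choose $k_Q\in\mathcal H$, supported in small discs about the points of $Q_0$ and depending continuously on $Q$, such that $k_Q(Q_0)=Q$. Choose $U'$ and $k'_Q$ likewise for another point $Q_0'\in D$. Then $(Q,h)\mapsto\bigl(Q,h(Q),(k'_{h(Q)})^{-1}hk_Q\bigr)$ trivialises the map
\[
D\times\mathcal H\to D\times D,\qquad (Q,h)\mapsto (Q,h(Q))
\]
over $U\times U'$. This map is therefore a fibre bundle.

Lift the homotopy $(\phi_0,\phi_\sigma)$, starting from $(\phi_0,\Id_X)$. We obtain a continuous family $h_{x,\sigma}\in\mathcal H$ such that $h_{x,0}=\Id_X$ and $h_{x,\sigma}(\phi_0(x))=\phi_\sigma(x)$. The homotopy $g_\sigma(x)=h_{x,\sigma}^{-1}(x)$ has the required properties.
\end{proof}

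\section{The case of surfaces of non-positive Euler characteristic}\label{sec:fail}

In this section we prove Theorems~\ref{th:class} and~\ref{th:gap}. We first study how a singular copy of $X$ in $X\times\R$ can avoid a link, and we then construct the maps.

\subsection{Singular surfaces in $X\times\R$}

We refer to the second coordinate of $X\times\R$ as height. Call a map $u\colon X\to X\times\R$ \emph{admissible} if it is homotopic to $x\mapsto(x,0)$ relative to $\partial X$. For such a map, and for $z\in(\Int X\times\R)\setminus u(X)$, let $\varepsilon(z)\in\Z_2$ be the intersection number modulo $2$ of $u$ with the vertical ray that descends from $z$. The function $\varepsilon$ is locally constant. It equals $0$ at all sufficiently low points and $1$ at all sufficiently high points. If $K$ is a connected subset of its domain, we denote its value on $K$ by $\varepsilon(K)$.

\begin{lem}\label{lem:over}
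Let $u$ be admissible, and let $K,K'$ be disjoint smooth simple closed curves in $(\Int X\times\R)\setminus u(X)$. Suppose that they project diffeomorphically onto transverse simple closed curves $C,C'\subset X$, and that $K$ is higher than $K'$ over an odd number of points of $C\cap C'$. If $\varepsilon(K)=0$, then $\varepsilon(K')=0$.
\end{lem}

\begin{proof}
Suppose that $\varepsilon(K)=0$ and $\varepsilon(K')=1$. Let $g\colon X\to X$ be the first coordinate of $u$. After a small perturbation, $u$ is smooth, $g$ is transverse to $C$ and to $C'$, and the points of $C\cap C'$ are regular values of $g$. Put
\begin{align*}
\Gamma&=\{x\in g^{-1}(C)\mid u(x)\text{ is below the point of $K$ over }g(x)\},\\
\Gamma'&=\{x\in g^{-1}(C')\mid u(x)\text{ is above the point of $K'$ over }g(x)\}.
\end{align*}
Since $u$ avoids $K\cup K'$, these sets are unions of components of $g^{-1}(C)$ and $g^{-1}(C')$ respectively. They are thus closed $1$-manifolds in $\Int X$, and they meet transversally.

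Let $p\in C\cap C'$. The set $g^{-1}(p)$ has an odd number of points. Of these, $u$ sends an even number below $K$ and an odd number below $K'$. Hence both $g\colon\Gamma\to C$ and $g\colon\Gamma'\to C'$ have degree zero modulo $2$. As $g$ is homotopic to the identity, $[\Gamma]=g_*[\Gamma]=0$ in $H_1(X;\Z_2)$, and similarly $[\Gamma']=0$. So $\Gamma\cap\Gamma'$ has even cardinality.

We now count the points of $\Gamma\cap\Gamma'$ in each $g^{-1}(p)$. If $K$ is lower than $K'$ over $p$, there are none. If $K$ is higher, they are the points that $u$ sends between the two curves, and their number is congruent to $\varepsilon(K)-\varepsilon(K')$, so is odd. By hypothesis, the total is odd, a contradiction.
\end{proof}

\begin{lem}\label{lem:one}
Let $\Lambda$ be the union of a locally finite family in $X\times\R$ of disjoint smooth simple closed curves, all lying in $\Int X\times\R$. If $u^{-1}(\Lambda)$ is a single point for some admissible map $u$, then some admissible map avoids $\Lambda$.
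\end{lem}

\begin{proof}
Let $u^{-1}(\Lambda)=\{x_0\}$, so that $x_0\in\Int X$. Orient the component $K$ of $\Lambda$ that contains $u(x_0)$. Choose a ball $U$ about $u(x_0)$ that meets $\Lambda$ in an unknotted arc, and a disc $\Delta$ about $x_0$ with $u(\Delta)\subset U$.

Let $\widehat X\to X$ be the orientation double covering, which is disconnected if $X$ is orientable. Lifting the homotopy from the inclusion to $u$ gives an admissible map $\widehat u\colon\widehat X\to\widehat X\times\R$ that commutes with the covering involution. Let $\widehat K$ be the preimage of $K$, with the lifted orientation. The integral intersection number of $\widehat u$ with $\widehat K$ is zero, because $\widehat X\times\{0\}$ separates $\widehat X\times\R$. This number is the sum of the local intersection numbers at the two lifts of $x_0$. These are equal, since the involution reverses the orientations of both $\widehat X$ and $\widehat X\times\R$ and preserves that of $\widehat K$. So both vanish.

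It follows that $u|_{\partial\Delta}$ is null-homotopic in $U\setminus\Lambda$, and we may redefine $u$ on $\Int\Delta$ so that it takes values in $U\setminus\Lambda$. The new map is admissible because $U$ is contractible.
\end{proof}

\subsection{Construction of the maps}

Suppose that $\chi(X)\leq 0$. There is a simple closed curve in $\Int X$ whose class is sent to $1$ by some homomorphism $H_1(X)\to\Z$. Indeed, if $\partial X\neq\varnothing$, then $X$ is a disc with at least one band attached, and we take a curve that runs once over one band. If $X$ is closed and orientable, we take a non-separating curve. If $X$ is closed and non-orientable, it has at least two cross-caps, and we take the core of one of them.

Identify a neighbourhood of this curve in $\Int X$ with
\[
B=\bigl(\R\times[-2,2]\bigr)\big/\,(\theta,r)\sim(\theta+1,\eta r),
\]
where $\eta=1$ if the curve is two-sided and $\eta=-1$ otherwise. We denote the points of $B$ by $[\theta,r]$. By the choice of the curve and the homotopy extension property, $[\theta,r]\mapsto\theta$ extends to a map $\ell\colon X\to\R/\Z$.

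Fix $n\geq 2$ and $k\geq 1$. We define functions $a_i,r_i\colon\R\to\R$ for $1\leq i\leq n$ as follows. For $i<n$, let $r_i=0$, and let the $a_i$ be distinct constants in $[\frac12,\frac34)$, with $a_1=\frac12$. Put
\[
a_n(t)=\tfrac14+\bigl(k+\tfrac12\bigr)\sin^2\pi t,\qquad
r_n(t)=\begin{cases}\sin 2\pi t&\text{if }\eta=1,\\ \sin 2\pi t\,\sin\pi(t-t_0)&\text{if }\eta=-1,\end{cases}
\]
where $t_0\in(0,\frac12)$ satisfies $a_n(t_0)=\frac34$. The zeros of $r_n$ are simple. Modulo $1$, they are $0$ and $\frac12$, together with $t_0$ if $\eta=-1$, and
\begin{equation}\label{eq:values}
a_n(0)=\tfrac14,\qquad a_n(t_0)=\tfrac34,\qquad a_n(\tfrac12)=k+\tfrac34.
\end{equation}
Since $a_i(t+1)=a_i(t)$ and $r_i(t+1)=\eta r_i(t)$, we obtain loops
\[
b_i\colon\R/\Z\to B,\qquad b_i(t)=[t-a_i(t),r_i(t)].
\]
By~\eqref{eq:values}, the points $b_1(t),\ldots,b_n(t)$ are distinct for every $t$. So the maps $f_i=b_i\circ\ell$ form a split $n$-valued map $\phi=\{f_1,\ldots,f_n\}$ of $X$.

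\begin{proof}[Proof of Theorem~\ref{th:gap}]
The map $\ell$ sends $\Fix(f_i)$ bijectively onto the set of $t\in\R/\Z$ for which $a_i(t)\in\Z$. Thus $f_1,\ldots,f_{n-1}$ are fixed point free, and $f_n$ has $2k$ fixed points. Linear interpolation between $(a_n,r_n)$ and $(a_1,r_1)$ shows that $f_n$ is homotopic to $f_1$. Hence $N(\phi)=0$ by Theorem~\ref{th:split}, and $\MF(\phi)\leq 2k$.

Suppose that some $n$-valued map $\psi$ homotopic to $\phi$ has fewer than $2k$ fixed points. We may assume that the homotopy takes its values in $D_n(\Int X)$. To arrange this, attach an external collar to $X$, and precompose $\ell$ and the homotopy with the retraction that collapses the collar. This changes neither $\Fix(\psi)$ nor the form of $\phi$.

Let $g_\sigma$ be given by Lemma~\ref{lem:transfer}. Let $\tau_\sigma\colon X\to\R$ be the lift of the homotopy $\ell-\ell\circ g_\sigma$ that satisfies $\tau_0=0$; it vanishes on $\partial X$. Choose a flow $(R_\tau)_{\tau\in\R}$ on $X$, supported in $B$, such that $R_\tau[\theta,r]=[\theta+\tau,r]$ for $|r|\leq 1$. The map
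\[
u(x)=\bigl(R_{\tau_1(x)}(g_1(x)),\,\tau_1(x)\bigr)
\]
is admissible, as one sees by replacing the index $1$ by $\sigma$. For $i\in\{1,n\}$ and $j\in\Z$, consider the simple closed curve
\[
K_{i,j}=\bigl\{\bigl([t,\eta^jr_i(t)],\,a_i(t)+j\bigr)\bigm| t\in\R\bigr\}\subset\Int X\times\R.
\]
These curves form a locally finite family, and they are pairwise disjoint by~\eqref{eq:values}.

We claim that $u^{-1}(K_{i,j})\subset\Fix(\psi)$. If $u(x)$ is the point of $K_{i,j}$ with parameter $t$, then $\tau_1(x)=a_i(t)+j$, and
\[
g_1(x)=[t-a_i(t)-j,\eta^jr_i(t)]=b_i(t).
\]
Consequently $\ell(x)=\ell(g_1(x))+\tau_1(x)=t$ in $\R/\Z$. So $g_1(x)=f_i(x)$, and the claim follows from Lemma~\ref{lem:transfer}.

Now divide the curves $K_{i,j}$ into $k$ families according to the class of $j$ modulo $k$. Since $\psi$ has fewer than $2k$ fixed points, the union $\Lambda$ of one of these families has at most one preimage under $u$. By Lemma~\ref{lem:one}, some admissible map avoids $\Lambda$. Let $\varepsilon$ be the function associated with that map, and list the components of $\Lambda$ in the order
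\begin{equation}\label{eq:chain}
\ldots,\ K_{1,j},\ K_{n,j},\ K_{1,j+k},\ K_{n,j+k},\ K_{1,j+2k},\ \ldots
\end{equation}
The curve $K_{1,j}$ is the core of $B$ placed at height $j+\frac12$. The projection of $K_{n,j}$ crosses the core transversally at the zeros of $r_n$. By~\eqref{eq:values}, the heights of $K_{n,j}$ at these crossings are $j+\frac14$ and $j+k+\frac34$, together with $j+\frac34$ if $\eta=-1$. Therefore $K_{1,j}$ is higher than $K_{n,j}$ at exactly one crossing, and $K_{n,j}$ is higher than $K_{1,j+k}$ at exactly one crossing.

By Lemma~\ref{lem:over}, if $\varepsilon$ vanishes on one term of~\eqref{eq:chain}, then it vanishes on the next. This is impossible, because $\varepsilon$ equals $0$ on the terms far to the left and $1$ on those far to the right. Hence $\MF(\phi)=2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The surfaces with $\chi(X)>0$ are those of Theorem~\ref{th:positive}. All others are covered by Theorem~\ref{th:gap}.
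\end{proof}

\begin{rem}\label{rem:St}
An $n$-valued map of $X$ may be viewed as a single-valued map to $X$ from an $n$-sheeted covering of $X$. Staecker asks whether the minimal number of fixed points stays the same if arbitrary homotopies of this single-valued map are allowed~\cite[Question~7.3]{St}. It does not: for the maps of Theorem~\ref{th:gap}, it drops from $2k$ to $0$.
\end{rem}

\section{The case of $2$-valued maps of the torus}\label{sec:torus}

The purpose of this section is to prove Theorem~\ref{th:torus}. Let $H$ be the universal covering of $\Tp$, and let $G$ be the group of all lifts to $H$ of the two maps $\pm\Id$ of $\Tp$. This is the fundamental group of the orbifold $\Tp/\{\pm\Id\}$, a plane with three cone points of order $2$. So $G\cong\Z_2*\Z_2*\Z_2$, and by the Kurosh subgroup theorem, a non-trivial Abelian subgroup of $G$ is isomorphic to $\Z_2$ or $\Z$.

\subsection{A normal form and the upper bound}

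The first lemma is a geometric version of the classification of homotopy classes in~\cite{GG2}.

\begin{lem}\label{lem:normal}
Every $2$-valued map $\phi$ of $\T$ is homotopic to a map of the form~\eqref{eq:normal}.
\end{lem}

\begin{proof}
The map $(p_1,p_2)\mapsto(p_1,p_2-p_1)$ identifies the space of ordered pairs of distinct points with $\T\times\Tp$, and exchanging the points acts as $-\Id$ on the second factor. Thus the universal covering of $D_2(\T)$ is the contractible space $\R^2\times H$. The action on $H$ defines a homomorphism $\pi_1(D_2(\T),Q)\to G$, whose kernel consists of the classes of the loops $s\mapsto Q-sv$ with $v\in\Z^2$.

Put $\Psi(x)=\phi(x)-x$ and $Q=\Psi(0)$. The homomorphism $\Z^2\to G$ induced by $\Psi$ has image $1$, $\Z_2$ or $\Z$, so its kernel contains a primitive vector $e$. Complete it to a basis $(e,e')$. Then $\Psi_\#(e)$ is represented by some loop $s\mapsto Q-sv$, and $\Psi_\#(e')$ by some smooth loop $\beta$. The maps $\Psi$ and $se+te'\mapsto\beta(t)-sv$ induce the same homomorphism of fundamental groups. They are homotopic because $D_2(\T)$ is aspherical.
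\end{proof}

For the rest of the section, $\phi=\phi_{v,\beta}$, and we keep the notation that precedes Theorem~\ref{th:torus}. The point $se+te'$ is fixed if and only if $sv\in\beta(t)$. If $v=0$, we may translate $\beta$ so that it avoids $0$, and then $\MF(\phi)=N(\phi)=0$, as the theorem asserts. So we assume that $m\geq 1$.

Choose a basis $(v_0,v_1)$ of $\Z^2$, and define $y\colon\T\to\R/\Z$ by $y(\theta_0v_0+\theta_1v_1)=\theta_1$. We may take $c=y^{-1}(\frac12)$. A \emph{crossing} of $\beta$ will mean a pair $(t,p)$ with $t\in\R/\Z$, $p\in\beta(t)$ and $y(p)=0$. The number of fixed points of $\phi_{v,\beta}$ is $m$ times the number of crossings of $\beta$. Let $\lambda$ be the degree of the self-map $t\mapsto y(p_1(t)+p_2(t))$ of $\R/\Z$. It is a homotopy invariant of $\beta$, and it equals the signed number of crossings when these are transverse.

\begin{lem}\label{lem:nielsen}
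We have $N(\phi)\geq m|\lambda|$.
\end{lem}

\begin{proof}
For maps $f,f'$ between $2$-tori, the Nielsen coincidence number is $|\det(f_\#-f'_\#)|$. This is proved in~\cite{BBPT} for $f'=\Id$, and the general case follows because the coincidence problem depends only on $f-f'$.

If $\phi$ is split, then $p_1$ and $p_2$ have period $1$. Let $\lambda_i$ be the degree of $y\circ p_i$. Theorem~\ref{th:split} gives $N(\phi)=m|\lambda_1|+m|\lambda_2|$, and $\lambda=\lambda_1+\lambda_2$.

If $\phi$ is non-split, it splits over the double covering
\begin{equation}\label{eq:q}
q\colon\R/\Z\times\R/2\Z\to\T,\qquad q(s,t)=se+te'.
\end{equation}
By~\cite[Corollary~23]{GG1}, $N(\phi)$ is the Nielsen coincidence number of $q$ and the coordinate map $q(s,t)-sv+p_1(t)$. Since $y\circ p_1$ has degree $\lambda$ on $\R/2\Z$, this number is $m|\lambda|$.
\end{proof}

Let $\mathcal T$ be the tree dual to the preimage of $c$ in $H$. Its edges are the lines over $c$, and its vertices are the complementary regions. The group $G$ acts on $\mathcal T$, since $-c=c$. For $\alpha\in G$, let $\disp(\alpha)$ be the minimum of the distance from $V$ to $\alpha V$ over all vertices $V$. If $\alpha$ inverts no edge, then $\disp(\alpha^j)=|j|\disp(\alpha)$ for all $j\in\Z$~\cite[Chapter~I, \S6.4]{Se}. If it inverts an edge, then $\disp(\alpha)=1$. Deck transformations invert no edge, because $c$ is two-sided.

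Put $\delta=p_2-p_1$, and choose a lift $\widetilde\delta\colon\R\to H$. We have $\delta(t+1)=\pm\delta(t)$, with the sign $+$ exactly when $\phi$ is split. From now on, $\alpha\in G$ denotes the lift of the corresponding map $\pm\Id$ for which $\widetilde\delta(t+1)=\alpha\widetilde\delta(t)$. Then $\alpha^2$ is the deck transformation associated with $w$, so
\begin{equation}\label{eq:disp}
\disp(\alpha^2)=i(w,c).
\end{equation}

\begin{prop}\label{prop:upper}
We have $\MF(\phi)\leq\max\{N(\phi),\frac m2\,i(w,c)\}$.
\end{prop}

\begin{proof}
Let $\kappa=\disp(\alpha)$. There is a path $\R\to H$, with the same equivariance as $\widetilde\delta$, that meets the lines over $c$ transversally and exactly $\kappa$ times per period. As $H$ is contractible, it is equivariantly homotopic to $\widetilde\delta$. The projection of this homotopy may be written as $\delta+\zeta_\sigma$, where $\zeta_\sigma\colon\R\to\R^2$, $\zeta_0=0$, and $\zeta_\sigma(t+1)=\pm\zeta_\sigma(t)$ with the same sign as for $\delta$. Then $\{p_1-\frac12\zeta_\sigma,\,p_2+\frac12\zeta_\sigma\}$ is a homotopy of loops in $D_2(\T)$. We may therefore assume that $\delta$ meets $c$ transversally, at exactly $\kappa$ values of $t\in\R/\Z$.

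For every other $t$, let $\mu(t)$ be the midpoint of the shorter arc of $\R/\Z$ between $y(p_1(t))$ and $y(p_2(t))$. The translated pair
\[
\beta(t)+\bigl(\tfrac12-\mu(t)\bigr)v_1
\]
lies in $y^{-1}\bigl((\frac14,\frac34)\bigr)$, so it has no crossings. At each of the $\kappa$ exceptional values, the one-sided limits of this pair differ by translation by $\frac12v_1$, and each limit has one point at $y=\frac14$ and the other at $y=\frac34$. Join the two limits by translating continuously through $\frac12v_1$ or through $-\frac12v_1$. This creates exactly one crossing, whose sign we may choose. At any other time we may also insert a full translation through $\pm v_1$, which creates two crossings of the chosen sign.

Each loop so obtained has the form $\beta'(t)=\beta(\rho(t))+\theta(t)v_1$, where $\rho$ and $\theta$ are self-maps of $\R/\Z$ and $\rho$ is monotone of degree $1$. Its signed number of crossings is $\lambda+2\deg\theta$. In particular, $\kappa\equiv\lambda\pmod 2$. So we can make the choices in such a way that $\beta'$ has $\max\{\kappa,|\lambda|\}$ crossings, with signed sum $\lambda$. Then $\deg\theta=0$, and $\beta'$ is freely homotopic to $\beta$. Hence
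\[
\MF(\phi)\leq m\max\{\kappa,|\lambda|\}.
\]
If $\alpha$ inverts no edge, then $\kappa=\frac12i(w,c)$ by~\eqref{eq:disp}. Otherwise $\kappa=1$, so $\lambda$ is odd and $\kappa\leq|\lambda|$. In both cases, Lemma~\ref{lem:nielsen} completes the proof.
\end{proof}

\subsection{The lower bound}

For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. If $E$ is a compact oriented $3$-manifold, the \emph{Thurston norm} $\|\xi\|$ of $\xi\in H_2(E,\partial E)$ is the minimum of $\chi_-(S)$ over the properly embedded oriented surfaces $S$ that represent $\xi$~\cite{Th}. We shall use Gabai's theorem that singular surfaces give the same norm.

\begin{thm}[{\cite[Corollary~6.18]{Ga}}]\label{th:gabai}
Let $F$ be a compact oriented surface, and let $f\colon(F,\partial F)\to(E,\partial E)$ be a map such that $f_*[F]=m\xi$, where $m\geq 1$. Then $\chi_-(F)\geq m\|\xi\|$.
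\end{thm}

In $M=\T\times\R/2\Z$, consider the link and the oriented torus
\[
L=\{(0,t)\}_t\cup\{(\delta(t),t)\}_t,\qquad \Sigma=\{(sv_0-p_1(t),t)\}_{s,t}.
\]
Let $\nu$ be a closed tubular neighbourhood of $L$ that meets each level $\T\times\{t\}$ in two small discs, and put $E=M\setminus\Int\nu$. The manifold $E$ fibres over $\R/2\Z$, with fibre a twice-holed torus. So $E$ is aspherical, and its fibres and boundary tori are $\pi_1$-injective. Let $\xi$ be the image of $[\Sigma]$ under the homomorphism
\begin{equation}\label{eq:inj}
H_2(M)\to H_2(M,\nu)\cong H_2(E,\partial E),
\end{equation}
which is injective since $H_2(\nu)=0$.

We estimate $\|\xi\|$ by following the level curves of a surface across its saddles, as Bachman and Schleimer do for translation distances in the curve complex~\cite{BS}. We record these curves as vertices of $\mathcal T$, in the manner of Kent, Leininger and Schleimer~\cite{KLS}.

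Call a simple closed curve in $\T$ \emph{long} if its homology class is $\pm v_0$. Let $t\in\R$, and let $\gamma\subset\T\setminus\{0,\delta(t)\}$ be long. Choose an ambient isotopy of $\Tp$ that takes $\gamma$ to $c$, and lift it to $H$ starting from the identity. Let $V(t,\gamma)$ be the vertex of $\mathcal T$ that contains the final position of $\widetilde\delta(t)$. This does not depend on the isotopy. Indeed, two choices differ by a homeomorphism of $H$ that preserves the preimage of $c$ and commutes with the deck transformations. Distinct lines over $c$ have distinct stabilisers, so such a homeomorphism acts trivially on $\mathcal T$.

\begin{lem}\label{lem:V}
The vertices $V(t,\gamma)$ have the following properties.
\begin{enumerate}
\item[(a)] $V(t+2,\gamma)=\alpha^2V(t,\gamma)$.
\item[(b)] $V(t,\gamma)$ stays constant if $t$ varies continuously and $\gamma$ moves by an isotopy that avoids $0$ and $\delta(t)$.
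\item[(c)] If $\gamma$ and $\gamma'$ are disjoint, then $V(t,\gamma)$ and $V(t,\gamma')$ are equal or adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
Parts~(a) and~(b) follow from the definition and the isotopy extension theorem. In~(c), the two curves cobound an annulus in $\Tp$. As we sweep $\gamma$ to $\gamma'$ across this annulus, it passes over $\delta(t)$ at most once.
\end{proof}

\begin{prop}\label{prop:norm}
We have $\|\xi\|\geq i(w,c)$.
\end{prop}

\begin{proof}
Let $S$ be an embedded representative of $\xi$ with $\chi_-(S)=\|\xi\|$. We first simplify $S$ without changing its class or increasing $\chi_-$. Cap off the boundary curves that are inessential in $\partial E$. Discard all spheres and discs, which are null-homologous because $\pi_2(E)$ and $\pi_2(E,\partial E)$ are trivial. Join adjacent, oppositely oriented boundary curves by annuli pushed into $\Int E$. The remaining curves on each boundary torus are parallel and coherently oriented. They are meridians, because $\xi$ comes from $H_2(M)$ and so $\partial\xi$ vanishes in $H_1(\nu)$. Now $S$ has no sphere or disc component, and $-\chi(S)=\|\xi\|$.

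After an isotopy, each component of $\partial S$ lies in a level, and $t|_S$ is a circle-valued Morse function with no critical point near $\partial S$. We may suppose that the critical points and the boundary curves all lie in different levels, which we call special. Cut $M$ along finitely many non-special levels, at least two, so that each resulting slab contains at most one special level. This cuts $S$ along a family of \emph{cutting circles} into \emph{pieces}, each of which is a disc, an annulus or a pair of pants. Call a cutting circle \emph{trivial} if it bounds a disc in $S$. Call a piece \emph{essential} if it is a pair of pants with no trivial boundary circle.

We claim that there are exactly $-\chi(S)$ essential pieces. The discs bounded by trivial circles are pairwise nested or disjoint; let $a$ be the number of maximal ones. By maximality, and since $S$ has no sphere or disc component, the piece just outside a maximal disc is a pair of pants whose other two boundary circles are non-trivial. So the pieces outside the maximal discs consist of these $a$ pairs of pants, some annuli, and the essential pieces. Summing Euler characteristics proves the claim.

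Next, capping $S$ with meridian discs gives a closed surface that is homologous to $\Sigma$, because~\eqref{eq:inj} is injective. So the oriented cutting circles in any one cutting level have total class $\pm v_0$ in $H_1(\T)$. Disjoint non-contractible simple closed curves in $\T$ are parallel. Hence each cutting circle is either long or contractible in $\T$, and each cutting level contains an odd number of long circles.

The boundary of a piece is zero in $H_1(\T;\Z_2)$, so each piece has either no long boundary circle or exactly two. The pieces with two long circles therefore fit together into closed chains. Each chain winds around $\R/2\Z$ with some degree, and this degree is congruent modulo $2$ to the number of its long circles in a given cutting level. So some chain has degree $d\neq 0$. Lifting it to $\T\times\R$ gives a sequence $(t_0,\gamma_0),\ldots,(t_l,\gamma_l)$ of levels and long circles, in which consecutive terms cobound a piece, each piece of the chain is used once, and $(t_l,\gamma_l)=(t_0+2d,\gamma_0)$. Put $V_j=V(t_j,\gamma_j)$. By Lemma~\ref{lem:V}(a), $V_l=\alpha^{2d}V_0$.

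Let $P$ be the piece between $\gamma_{j-1}$ and $\gamma_j$. The complement of $L$ in the slab of $P$ is the product of a twice-punctured torus $Y$ with an interval. By Lemma~\ref{lem:V}(b), we may use this product to compare the two circles in $Y$.

Suppose that $P$ is not essential. Then it is an annulus, or a pair of pants with a trivial boundary circle. A trivial circle is null-homotopic in $E$, and hence in $Y$; in particular, it is not long. In either case, $\gamma_{j-1}$ and $\gamma_j$ are freely homotopic in $Y$ as unoriented curves. They are thus isotopic~\cite{Ep}, and $V_{j-1}=V_j$.

Suppose that $P$ is essential. It meets the level of its saddle in a figure eight. Since $S$ is two-sided, the three boundary circles of $P$ are isotopic in $Y$ to the three boundary circles of a regular neighbourhood of this figure eight in its level. These are disjoint, so $V_{j-1}$ and $V_j$ are equal or adjacent by Lemma~\ref{lem:V}(c).

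The distance from $V_0$ to $\alpha^{2d}V_0$ is therefore at most the number of essential pieces. By~\eqref{eq:disp},
\[
i(w,c)\leq|d|\disp(\alpha^2)=\disp(\alpha^{2d})\leq-\chi(S)=\|\xi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torus}]
The case $m=0$ was treated above. In view of Proposition~\ref{prop:upper} and the inequality $N(\phi)\leq\MF(\phi)$, it remains to show that $2\MF(\phi)\geq m\,i(w,c)$.

Let $\psi$ be homotopic to $\phi$ and have $\MF(\phi)$ fixed points, and let $g_1$ be given by Lemma~\ref{lem:transfer}. With $q$ defined by~\eqref{eq:q}, consider the map
\[
u\colon\R/\Z\times\R/2\Z\to M,\qquad u(s,t)=\bigl(g_1(q(s,t))-q(s,t)+sv-p_1(t),\ t\bigr).
\]
If $x=q(s,t)$, then $u(s,t)\in L$ if and only if $g_1(x)\in\phi(x)$. So $u^{-1}(L)=q^{-1}(\Fix(\psi))$, a set of $2\MF(\phi)$ points. Since $g_1$ is homotopic to the identity, $u$ represents $m[\Sigma]$ for a suitable orientation of its domain.

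Choose disjoint small open discs about these points whose closures are mapped into $\nu$, and let $F$ be the complement of the discs. Composing $u|_F$ with the radial retraction $M\setminus L\to E$ gives a map $(F,\partial F)\to(E,\partial E)$ that represents $m\xi$. By Theorem~\ref{th:gabai} and Proposition~\ref{prop:norm},
\[
2\MF(\phi)=\chi_-(F)\geq m\|\xi\|\geq m\,i(w,c).\qedhere
\]
\end{proof}

\begin{rem}
The two terms in Theorem~\ref{th:torus} can be varied independently. Let $j\in\Z$ and $k\geq 0$. Take $p_1(t)=jtv_1$, and let $\delta$ be the projection of a convex loop in $\R^2\setminus\Z^2$, of period $1$, that encloses exactly the lattice points $0,v_1,\ldots,kv_1$. Then $i(w,c)=4k$, so $N(\phi)=2m|j|$ and $\MF(\phi)=2m\max\{|j|,k\}$.
\end{rem}

We do not obtain a formula for $\MF(\phi)$ for arbitrary $n$-valued maps of $\T$ with $n\geq 3$. For $n=2$, the following criterion includes~\cite[Theorem~6]{GG2}, which is the case of split maps with $v=0$.

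\begin{cor}\label{cor:free}
The map $\phi_{v,\beta}$ is homotopic to a fixed point free $2$-valued map if and only if either $v=0$, or $N(\phi_{v,\beta})=0$ and $w$ is freely homotopic in $\Tp$ to a loop disjoint from $c$.
\end{cor}

\begin{proof}
These are exactly the cases in which both terms of the maximum in Theorem~\ref{th:torus} vanish.
\end{proof}

\end{document}
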